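# The sharp noise threshold for the stochastic Landau–Lifshitz–Slonczewski equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys, Jiao and Le proved that the Landau–Lifshitz–Slonczewski equation on the line, driven by a random current, has a unique global solution for every finite-energy datum when the noise is sufficiently small. We replace smallness by a necessary and sufficient condition, γ² sup Q < α. Here α is the damping, γ is the non-adiabatic parameter and Q is the pointwise variance of the noise. We also find the exact range of finite moments of the energy. Above the threshold, a generic datum has no finite-energy solution, even for a short random time with positive probability.

## 1. Setting and results

Let $\alpha>0$ and $\gamma\in\mathbb R$, and let $W_1,W_2,\dots$ be independent Brownian motions. For $m(t,x)\in\mathbb S^2$ and $x\in\mathbb R$, consider

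$$
dm=\big(-m\times m_{xx}-\alpha\, m\times(m\times m_{xx})+vG(m)\big)dt+\sum_k\sigma_kG(m)\circ dW_k, \tag{1}
$$

where $G(m)=-m_x+\gamma\, m\times m_x$. Throughout, we assume only that

$$
v\in L^\infty(\mathbb R_+\times\mathbb R),\qquad \sigma=(\sigma_k):\mathbb R\to\ell^2\ \text{ is bounded and Lipschitz}.
$$

Put

$$
Q(x)=\sum_k\sigma_k(x)^2,\qquad \beta=\gamma^2\sup_xQ(x).
$$

We write $\|\cdot\|_p$ for the $L^p(\mathbb R)$ norm, and $\|\cdot\|=\|\cdot\|_2$. Initial data lie in the complete metric space

$$
\mathcal M=\{m:\mathbb R\to\mathbb S^2:\ m_x\in L^2\},\qquad d(m,\tilde m)=\|m-\tilde m\|_\infty+\|m_x-\tilde m_x\|.
$$

For $|m|=1$, the Stratonovich correction $\frac12\sum_k\sigma_kG'(m)(\sigma_kG(m))$ equals

$$
\tfrac12Q\big[(1-\gamma^2)m_{xx}-2\gamma\, m\times m_{xx}-2\gamma^2|m_x|^2m\big]+\tfrac14Q'\big[(1-\gamma^2)m_x-2\gamma\, m\times m_x\big].
$$

So, as in [GJL], equation (1) means

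$$
dm=D(m)\,dt+\sum_k\sigma_kG(m)\,dW_k,\qquad m(0)=m_0, \tag{2}
$$

where

$$
D(m)=a\,m_{xx}-b\,(m\times m_x)_x+\delta|m_x|^2m+f\,m_x+g\,m\times m_x,
$$

$$
\delta=\alpha-\gamma^2Q,\qquad a=\delta+\tfrac12(1+\gamma^2)Q,\qquad b=1+\gamma Q,
$$

$$
f=-v+\tfrac14(1-\gamma^2)Q',\qquad g=\gamma v-\tfrac12\gamma Q'.
$$

Since $a,b$ are bounded and Lipschitz and $L^1\subset H^{-1}$, every $m\in\mathcal M$ with $\|m_x\|\le R$ satisfies

$$
\|D(m)\|_{H^{-1}}+\|\sigma G(m)\|_{\ell^2(L^2)}\le C_R. \tag{3}
$$

**Definition.** A *finite-energy solution* consists of a stochastic basis satisfying the usual conditions and carrying the $W_k$, a stopping time $\zeta\in[0,\infty]$, and an adapted $\mathcal M$-valued process $(m(t))_{t<\zeta}$. We require that, almost surely:

- $m-m_0\in C([0,\zeta);L^2)$, and $\|m_x\|$ is bounded on compact subsets of $[0,\zeta)$;
- for every $R$, the integral form of (2) holds in $H^{-1}$ on $[0,\zeta_R)$, where $\zeta_R=\zeta\wedge\inf\{t<\zeta:\|m_x(t)\|>R\}$.

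The solution is *regular* if $\int_0^t\|m_{xx}\|^2ds<\infty$ for all $t<\zeta$. It is *global* if $\zeta=\infty$ almost surely.

A solution in the sense of [GJL] is, up to modification, a global regular solution with $\mathbb E[\sup_{t\le T}\|m_x\|^2+\int_0^T\|m_{xx}\|^2dt]<\infty$ for every $T$.

### Previous results

To my knowledge, the best result for (1) is that of Goldys, Jiao and Le [GJL, §2.3]. They assume that $v$ is bounded and belongs to $C([0,T];H^1)$, that the noise is $H^2(\mathbb R)$-valued, and that

$$
C_\kappa^2=\sup_x\big(|\sigma|^2+|\sigma'|^2+|\sigma''|^2\big)
$$

is small. They prove existence, pathwise uniqueness, Hölder continuity in $L^2$ and moment bounds. Their estimate of the $p$-th moment of the energy [GJL, §3.2] requires $(1+2\gamma^2)C_\kappa^2<\alpha$ and

$$
4^{p-1}b_p(1+|\gamma|)^pC_\kappa^p<\min\big\{1,\ 2^p(\alpha-(1+2\gamma^2)C_\kappa^2)^p\big\},
$$

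where $b_p$ is a Burkholder–Davis–Gundy (BDG) constant. This restricts the noise even when $\gamma=0$.

Later work on spin torques includes [GJM] and [MS]. Both concern fourth-order models, in which the noise is of lower order. For linear constant-coefficient equations on the torus, Brzeźniak and Veraar [BV] showed that the stochastic parabolicity condition can depend on the moment considered. Abstract sufficient conditions for higher moments are given in [NŠ] and [GHV].

### New results

We read $\alpha/\beta=\infty$ when $\beta=0$.

**Theorem 1.** Suppose $\beta<\alpha$. For every $m_0\in\mathcal M$ and on every stochastic basis, there is a global regular solution $m$. Every finite-energy solution with the same basis and datum agrees with $m$ throughout its lifetime. Almost surely,

$$
m-m_0\in C([0,T];H^1)\cap C^\theta([0,T];L^2)\qquad(T<\infty,\ 0<\theta<\tfrac12).
$$

For every $q$ with $1\le q<\alpha/\beta$,

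$$
\mathbb E\Big(\sup_{t\le T}\|m_x\|^2+\int_0^T\|m_{xx}\|^2dt\Big)^q\le C_{q,T}\,(1+\|m_0'\|^2)^{2q}. \tag{4}
$$

**Theorem 2.** Fix any $\alpha,\gamma,\sigma,v$ with $\beta>0$. There is a dense $G_\delta$ subset of $\mathcal M$ such that every $m_0$ in it has the following property.

- **(a)** If $\beta>\alpha$, every finite-energy solution has $\zeta=0$ almost surely.
- **(b)** If $\beta=\alpha$, every regular solution has $\zeta=0$ almost surely.
- **(c)** If $\beta<\alpha$, the solution of Theorem 1 satisfies $\mathbb E\sup_{t\le T}\|m_x\|^{2\alpha/\beta}=\infty$ for every $T>0$.

**Corollary.** Equation (1) has a solution in the sense of [GJL] for every finite-energy datum **if and only if** $\gamma^2\sup Q<\alpha$. In that case, for $q\ge1$, the left side of (4) is finite for every datum **if and only if** $q\gamma^2\sup Q<\alpha$.

In particular, when $\gamma=0$ the noise may be arbitrarily large and all moments are finite. The derivative of $\sigma$ never needs to be small, and spatially constant currents are allowed. When $\beta>0$, however small it is, some moments are generically infinite. The dependence on $p$ of the smallness condition in [GJL] is therefore unavoidable.

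The difference between (a) and (b) is real, as the next result shows.

**Proposition 3.** Suppose $\beta=\alpha$ and $|Q'|^2+v^2\le C\delta$ almost everywhere. Then every $m_0\in\mathcal M$ has a global finite-energy solution on some stochastic basis.

The extra hypothesis holds if $v=0$ and $Q''$ is bounded, because $\delta\ge0$ implies $|\delta'|^2\le2\|\delta''\|_\infty\delta$. We make no claim about uniqueness when $\beta=\alpha$, or about smooth data when $\beta>\alpha$.

We use Itô's formula for the squared norm in a Gelfand triple [LR, Theorem 4.2.5], always after localisation. The letter $M$ denotes a continuous local martingale starting from zero. We also use the following fact.

**(G)** If $Y\ge0$, $Y(0)=0$ and $dY\le kY\,dt+dM$, with $k\ge0$ adapted and locally integrable, then $Y=0$.

Indeed, $Ye^{-\int k}$ is a nonnegative local supermartingale starting from zero.

## 2. Local existence and uniqueness

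In Sections 2 and 3 we assume $\nu:=\alpha-\beta>0$, so that $\delta\ge\nu$.

### 2.1. An equation without the constraint

Use the triple $H^2\subset H^1\subset L^2$, with pairing $\langle z,w\rangle=\int z\cdot(w-w_{xx})$. We need the following special case of [AV, Assumption 3.1 and Theorem 3.3], with interpolation parameter $5/8$ and growth exponent $2$.

**Local theorem (Agresti–Veraar).** Consider

$$
du+\mathcal A(u)u\,dt=F(t,u)\,dt+\sum_k\big(\mathcal B_k(u)u+\mathcal C_k(u)\big)dW_k,\qquad u(0)\in H^1,
$$

with $F$ measurable. Assume the following for every $R$ and all $u,\tilde u$ of $H^1$ norm at most $R$.

1. There is $c_R>0$ such that, for $w\in H^2$,
$$\langle\mathcal A(u)w,w\rangle-\tfrac12\sum_k\|\mathcal B_k(u)w\|_{H^1}^2\ge c_R\|w\|_{H^2}^2-C_R\|w\|_{H^1}^2.$$
2. The maps $\mathcal A,\mathcal B,\mathcal C$ are Lipschitz on this ball, with values in $\mathcal L(H^2,L^2)$, $\mathcal L(H^2,\ell^2(H^1))$ and $\ell^2(H^1)$ respectively.
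3. $F(\cdot,0)$ is bounded in $L^2$, and for $u,\tilde u\in H^2$,
$$\|F(t,u)-F(t,\tilde u)\|\le C_R\big(1+\|u\|_{H^{5/4}}^2+\|\tilde u\|_{H^{5/4}}^2\big)\|u-\tilde u\|_{H^{5/4}}.$$

Then there is a maximal solution $u\in C([0,\zeta);H^1)\cap L^2_{\rm loc}([0,\zeta);H^2)$. Almost surely on $\{\zeta<\infty\}$,

$$
\sup_{t<\zeta}\|u\|_{H^1}^2+\int_0^\zeta\|u\|_{H^2}^2dt=\infty. \tag{5}
$$

To apply this theorem we extend (2) off the sphere. For $\mathbb R^3$-valued $m$, put

$$
n=\frac{2m}{1+|m|^2},\qquad \tilde G=-m_x+\gamma\, n\times m_x,\qquad h=a|m_x|^2-\tfrac12Q|\tilde G|^2.
$$

The vector $n$ is parallel to $m$, and $|n|\le1$. Consider

$$
dm=\big(a\,m_{xx}-b\,n\times m_{xx}+hm+fm_x+g\,n\times m_x\big)dt+\sum_k\sigma_k\tilde G\,dW_k. \tag{6}
$$

If $|m|=1$, then $n=m$ and $h=\delta|m_x|^2$, so (6) is (2).

Let $\bar m$ be a fixed mollification of $m_0$. Then $\bar m$ is bounded, $\bar m_x\in H^1$ and $m_0-\bar m\in H^1$. With $m=\bar m+u$, equation (6) has the form above, where

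$$
\mathcal A(u)w=-a\,w_{xx}+b\,n\times w_{xx},\qquad \mathcal B_k(u)w=\sigma_k(-w_x+\gamma\, n\times w_x),
$$

$$
\mathcal C_k(u)=\mathcal B_k(u)\bar m,\qquad F(t,u)=-\mathcal A(u)\bar m+hm+fm_x+g\,n\times m_x.
$$

On the ball of radius $R$ we have $\|n_x\|\le C_R$ and $\|n-\tilde n\|_\infty+\|n_x-\tilde n_x\|\le C_R\|u-\tilde u\|_{H^1}$. Together with $H^1\subset L^\infty$, this gives condition 2.

Condition 3 follows from $H^{5/4}\subset W^{1,4}\cap L^\infty$ and the pointwise bound

$$
|hm-\tilde h\tilde m|\le C_R(|m_x|+|\tilde m_x|)|u_x-\tilde u_x|+C_R|\tilde m_x|^2|u-\tilde u|.
$$

For condition 1, first note that $\langle\mathcal A(u)w,w\rangle\ge\int a|w_{xx}|^2-C\|w\|\|w_{xx}\|$. Next, $(\mathcal B_k(u)w)_x$ equals $\sigma_k(-w_{xx}+\gamma\, n\times w_{xx})$ plus a remainder. The $\ell^2(L^2)$ norm of the remainder is at most

$$
C\|w_x\|+C\|n_x\|\|w_x\|_\infty\le\varepsilon\|w_{xx}\|+C_{R,\varepsilon}\|w_x\|.
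$$

Finally, $|-z+\gamma\, n\times z|^2\le(1+\gamma^2)|z|^2$ and $a-\frac12(1+\gamma^2)Q=\delta\ge\nu$. Condition 1 follows.

Let $(m,\zeta)$ be the resulting maximal solution of (6).

### 2.2. The constraint is preserved

We use the classical argument from harmonic map flow. Put $r=|m|^2-1=(m+m_0)\cdot(m-m_0)\in H^1$. Apply Itô's formula to $\int\varphi|m|^2$ for $\varphi\in C_c^\infty$. Using $2m\cdot m_{xx}=r_{xx}-2|m_x|^2$ and the definition of $h$, we get

$$
dr=(a\,r_{xx}+f\,r_x+2hr)\,dt-\sum_k\sigma_kr_x\,dW_k.
$$

Since $2a-Q=2\alpha-\gamma^2Q\ge\alpha$ and $a',f$ are bounded,

$$
d\|r\|^2\le(C+4\|h\|_\infty)\|r\|^2dt+dM.
$$

Here $\|h\|_\infty\le C\|m_x\|_{H^1}^2$, which is locally integrable on $[0,\zeta)$. By (G), $r=0$. Thus $(m,\zeta)$ is a regular solution of (2).

### 2.3. Uniqueness among finite-energy solutions

Let $m,\tilde m$ be finite-energy solutions with the same basis and datum. Put $w=m-\tilde m$ and $\varrho=1+|m_x|+|\tilde m_x|$, and stop at $\zeta_R\wedge\tilde\zeta_R$. We have

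$$
m\times m_x-\tilde m\times\tilde m_x=m\times w_x+w\times\tilde m_x,\qquad (m\times w_x)\cdot w_x=0,
$$

$$
\big||m_x|^2m-|\tilde m_x|^2\tilde m\big|\le\varrho|w_x|+\varrho^2|w|,
$$

$$
|G(m)-G(\tilde m)|^2\le(1+\gamma^2)|w_x|^2+C\varrho|w||w_x|+C\varrho^2|w|^2.
$$

Itô's formula in $H^1\subset L^2\subset H^{-1}$ therefore gives

$$
d\|w\|^2\le\big(-2\nu\|w_x\|^2+C\|\varrho w\|\|w_x\|+C\|\varrho w\|^2\big)dt+dM.
$$

Now $\|\varrho w\|^2\le C\|w\|^2+CR^2\|w\|\|w_x\|$. By Young's inequality the drift is at most $C_R\|w\|^2$. So $w=0$ by (G), and we let $R\to\infty$.

## 3. Energy estimates and proof of Theorem 1

### 3.1. A weighted energy identity

Let $(m,\zeta)$ be the maximal solution from Section 2. Put $\tau=m_{xx}+|m_x|^2m$. Then $\tau\perp m$ and $|m_{xx}|^2=|\tau|^2+|m_x|^4$.

For a Lipschitz function $\psi:\mathbb R\to[0,1]$, define

$$
E_\psi=\|\psi m_x\|^2,\quad \hat E_\psi=\|(\psi+|\psi'|)m_x\|^2,\quad \Theta_\psi=\|\psi\tau\|^2,\quad \beta_\psi=\gamma^2\sup_{\operatorname{supp}\psi}Q.
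$$

Since $\|\psi m_x\|_\infty^2\le\frac12\int|(\psi^2|m_x|^2)_x|$ and $m_x\cdot m_{xx}=m_x\cdot\tau$,

$$
\|\psi m_x\|_4^4\le E_\psi^{3/2}\big(\Theta_\psi^{1/2}+\hat E_\psi^{1/2}\big). \tag{7}
$$

**Lemma 4.** On $[0,\zeta)$,

$$
dE_\psi+\Big(\int\psi^2\big(2\delta|\tau|^2+\gamma^2Q|m_x|^4\big)dx\Big)dt=\mathcal R_\psi\,dt+\sum_k\mu_{\psi,k}\,dW_k, \tag{8}
$$

where, with $C$ independent of $\psi$,

$$
|\mathcal R_\psi|\le C\big(\Theta_\psi^{1/2}\hat E_\psi^{1/2}+\hat E_\psi\big),\qquad |\mu_\psi|_{\ell^2}\le E_\psi^{1/2}\big(2\sqrt{\beta_\psi\Theta_\psi}+C\hat E_\psi^{1/2}\big). \tag{9}
$$

*Proof.* Write $G=G(m)$ and $D=D(m)$. By Itô's formula, the drift of $E_\psi$ is

$$
-2\int(\psi^2m_x)_x\cdot D+\int\psi^2\big(Q|G_x|^2+Q'\,G\cdot G_x+|\sigma'|^2|G|^2\big).
$$

From $G_x=-m_{xx}+\gamma\, m\times\tau$ we obtain

$$
|G_x|^2=(1+\gamma^2)|\tau|^2+|m_x|^4,\quad G\cdot G_x=(1+\gamma^2)\,\tau\cdot m_x,\quad |G|^2=(1+\gamma^2)|m_x|^2.
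$$

Also

$$
m_{xx}\cdot D=a|\tau|^2+(a-\delta)|m_x|^4+\tau\cdot(fm_x+g\,m\times m_x).
$$

The coefficient of $\psi^2|\tau|^2$ in the drift is thus $-2a+(1+\gamma^2)Q=-2\delta$. That of $\psi^2|m_x|^4$ is $-2(a-\delta)+Q=-\gamma^2Q$. The remaining terms are

$$
\begin{aligned}
\mathcal R_\psi={}&\int\psi^2\Big[\big((1+\gamma^2)Q'-2f\big)\tau\cdot m_x-2g\,\tau\cdot(m\times m_x)+(1+\gamma^2)|\sigma'|^2|m_x|^2\Big]\\
&-4\int\psi\psi'\,m_x\cdot D.
\end{aligned} \tag{10}
$$

As $|m_x\cdot D|\le C(|m_x||\tau|+|m_x|^2)$, the first bound in (9) follows.

The noise coefficient is $\mu_{\psi,k}=2\int\psi^2m_x\cdot(\sigma_kG)_x$. Integrating the transport part by parts gives

$$
\mu_{\psi,k}=\int(2\psi\psi'\sigma_k-\psi^2\sigma_k')|m_x|^2+2\gamma\int\psi^2\sigma_k\,m_x\cdot(m\times\tau).
$$

Minkowski's inequality in $\ell^2$ gives the second bound. ∎

### 3.2. Global existence

For $\psi=1$ we drop the subscript. Put $Y=1+E$ and $\Gamma=\gamma^2\int Q|m_x|^4$. Fix $T$ and exponents $1\le q<p<\alpha/\beta$.

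As in [NŠ, GHV], we apply Itô's formula to a power of the energy. By (9),

$$
|\mu|^2\le Y\big(4\beta\Theta+C\Theta^{1/2}Y^{1/2}+CY\big).
$$

The drift of $Y^p$ is therefore at most

$$
pY^{p-1}\big[-2(\alpha-p\beta)\Theta+C\Theta^{1/2}Y^{1/2}+CY\big]\le CY^p.
$$

So $e^{-Ct}Y^p$ is a nonnegative local supermartingale. For $Y^*=\sup_{t<\zeta\wedge T}Y$, the maximal inequality gives $\mathbb P(Y^*>z)\le CY_0^pz^{-p}$. Hence

$$
\|Y^*\|_{L^q(\Omega)}\le CY_0. \tag{11}
$$

Let $I$ be the integral of $\nu\Theta+\Gamma$ up to a localising time, at most $T$, that makes $I$ bounded. At that time, (8) and (9) give

$$
I\le CY^*+M,\qquad \langle M\rangle\le CY^*(I+Y^*).
$$

By BDG, $\|I\|_{L^q(\Omega)}\le CY_0+CY_0^{1/2}\|I\|_{L^q(\Omega)}^{1/2}$. Absorbing the last term and removing the localisation, we get

$$
\Big\|\int_0^{\zeta\wedge T}(\Theta+\Gamma)\,dt\Big\|_{L^q(\Omega)}\le CY_0. \tag{12}
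$$

By (7), (11) and (12), $\int_0^{\zeta\wedge T}\|m_{xx}\|^2dt<\infty$ almost surely. Then $D(m)$ and $\sigma G(m)$ are square integrable up to $\zeta\wedge T$, in $L^2$ and $\ell^2(L^2)$ respectively. By (2), $\sup_{t<\zeta\wedge T}\|m-m_0\|<\infty$. Thus (5) forces $\zeta=\infty$.

The drift integral in (2) belongs to $C^{1/2}([0,T];L^2)$. By (3), BDG and Kolmogorov's criterion, the stochastic integral stopped at $\zeta_R$ belongs to $C^\theta([0,T];L^2)$ for every $\theta<1/2$. This proves the stated path regularity.

### 3.3. The full range of moments

Put $\Psi=\|m_x\|_4^4$. To prove (4), it remains to show that

$$
\Big\|\int_0^T\Psi\,dt\Big\|_{L^q(\Omega)}\le CY_0^2. \tag{13}
$$

Using (7) with $\psi=1$ would lose half of the moments. Instead we split the line. Where $\gamma^2Q$ is bounded below, $\Gamma$ controls the quartic term. Where $\gamma^2Q$ is small, the local energies have higher moments.

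Let $0<\eta\le\nu/8$, to be fixed below. Choose $l>0$ so that $\gamma^2Q$ oscillates by at most $\eta/2$ on intervals of length $3l$. For $i\in\mathbb Z$, let $\psi_i$ equal $1$ on $[il,(i+1)l]$, vanish outside $[(i-1)l,(i+2)l]$, and be affine on the two remaining intervals. Write $E_i,\hat E_i,\Theta_i$ for the associated quantities.

Let $\mathcal I=\{i:\beta_{\psi_i}\le\eta\}$ and define

$$
\Phi=\sum_{i\in\mathcal I}E_i^2,\qquad \hat\Phi=\sum_{i\in\mathcal I}E_i\hat E_i,\qquad \Lambda=\sum_{i\in\mathcal I}E_i\Theta_i.
$$

The supports have bounded overlap, so $\sum E_i\le3E$, $\sum\hat E_i\le C_\eta E$ and $\sum\Theta_i\le3\Theta$. These bounds justify summing Itô's formula over $i$.

If $i\notin\mathcal I$, then $\gamma^2Q\ge\eta/2$ on the support of $\psi_i$. By (7) and Cauchy–Schwarz,

$$
\Psi\le\Phi^{1/2}\big(\Lambda^{1/2}+\hat\Phi^{1/2}\big)+2\Gamma/\eta.
$$

Hölder's inequality on each support gives $\sum\hat E_i^2\le C_\eta\Psi$, and hence $\hat\Phi\le C_\eta\Phi^{1/2}\Psi^{1/2}$. By Young's inequality, for every $\varepsilon>0$,

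$$
\Psi+\hat\Phi\le\varepsilon\Lambda+C_{\eta,\varepsilon}(\Phi+\Gamma). \tag{14}
$$

For $i\in\mathcal I$, Lemma 4 bounds the drift of $E_i^2$ by

$$
2E_i\big(-2\nu\Theta_i+C\Theta_i^{1/2}\hat E_i^{1/2}+C\hat E_i\big)+E_i\big(8\eta\Theta_i+C\hat E_i\big)\le-2\nu E_i\Theta_i+CE_i\hat E_i.
$$

It also gives $\big|\sum_{i\in\mathcal I}2E_i\mu_{\psi_i}\big|_{\ell^2}^2\le\Phi(32\eta\Lambda+C\hat\Phi)$. Taking $\varepsilon$ small in (14), we conclude that

$$
d\Phi+\nu\Lambda\,dt\le C_\eta(\Phi+\Gamma)\,dt+dM,\qquad d\langle M\rangle\le\Phi\big(33\eta\Lambda+C_\eta(\Phi+\Gamma)\big)dt.
$$

Set $X_t=\sup_{s\le t}\big(\Phi(s)+\nu\int_0^s\Lambda\big)$ and $V_t=\int_0^t(\Phi+\Gamma)$. Then

$$
X_t\le\Phi(0)+C_\eta V_t+\sup_{s\le t}|M_s|,\qquad \langle M\rangle_t\le\frac{34\eta}{\nu}X_t^2+C_\eta V_t^2.
$$

Let $c_q$ be the BDG constant for the $L^q(\Omega)$ norm, and fix $\eta$ so that $c_q\sqrt{34\eta/\nu}\le\frac12$. Stop all processes when $X$ reaches a large level. Then BDG and Minkowski's inequality give

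$$
\|X_t\|_{L^q(\Omega)}\le2\Phi(0)+C\Big\|\int_0^T\Gamma\,ds\Big\|_{L^q(\Omega)}+C\int_0^t\|X_s\|_{L^q(\Omega)}\,ds.
$$

Since $\Phi(0)\le9Y_0^2$, Gronwall's lemma and (12) yield $\|X_T\|_{L^q(\Omega)}\le CY_0^2$. The stopping is removed by monotone convergence. Now (14) gives (13), and Theorem 1 is proved. ∎

## 4. Wave packets and proof of Theorem 2

In the linear model of [BV], each Fourier mode is a geometric Brownian motion. We show that high-frequency wave packets of every finite-energy solution of (2) behave in the same way. The method is to freeze the coefficients, as in Lax–Mizohata ill-posedness arguments. We then superpose many packets living on different time scales.

Assume $\beta>0$. Fix $y\in\mathbb R$ with $\beta_y:=\gamma^2Q(y)>0$. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|=1$ and $\chi(0)=0$. For $N\ge1$, put

$$
\phi_N(x)=N^{1/4}\chi\big(N^{1/2}(x-y)\big)e^{-iNx},\qquad I_N=[y-N^{-1/2},\,y+N^{-1/2}].
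$$

Then $\phi_N$ is supported in $I_N$, $\|\phi_N\|=1$, and

$$
\|\phi_N'+iN\phi_N\|\le CN^{1/2},\quad \|\phi_N''+N^2\phi_N\|\le CN^{3/2},\quad \|\phi_N'\|_\infty\le CN^{5/4}. \tag{15}
$$

Given $m_0$, let $n=m_0(y)$. Choose a positively oriented orthonormal frame $(e_1,e_2,n)$ and put $\mathbf e=e_1+ie_2$. With the bilinear dot product, every $z\in\mathbb R^3$ satisfies

$$
\mathbf e\cdot(n\times z)=i\,\mathbf e\cdot z,\qquad |\mathbf e\cdot z|\le|z|.
$$

For a solution starting from $m_0$, define

$$
Z_N(t)=\int\mathbf e\cdot m_x(t)\,\phi_N\,dx,\qquad z_N(m_0)=|Z_N(0)|.
$$

We have $|Z_N|\le\|m_x\|$. The number $z_N(m_0)$ does not depend on the frame. It is continuous on $\mathcal M$, because frames can be chosen locally continuously in $n$.

Finally, let $B=-\operatorname{sgn}(\gamma)Q(y)^{-1/2}\sum_k\sigma_k(y)W_k$, a standard Brownian motion. Put

$$
B^N(s)=NB(s/N^2),\qquad \Xi_N(s)=\exp\big(-\alpha s+\sqrt{\beta_y}\,B^N(s)\big).
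$$

### 4.1. The evolution of one packet

**Lemma 5.** Let $R,S\ge1$. For any finite-energy solution, put

$$
\Delta_N=\sup_{s\le S,\ s<N^2\zeta_R}\Big|\,|Z_N(s/N^2)|-z_N(m_0)\,\Xi_N(s)\Big|,
$$

with $\Delta_N=0$ if $\zeta_R=0$. Then $\mathbb E\Delta_N^2\le C_{R,S}N^{-1/2}$. The constant does not depend on the datum, the solution or the stochastic basis.

*Proof.* We consider only times $t\le S/N^2$ with $t<\zeta_R$, and may assume $\|m_0'\|\le R$. Let $\omega_N$ be the supremum of $|m(t,x)-n|$ over these times and $x\in I_N$.

Mollification at scale $\varepsilon\in(0,1]$ gives

$$
\|w\|_\infty\le C\varepsilon^{1/2}\|w_x\|+C\varepsilon^{-3/2}\|w\|_{H^{-1}}. \tag{16}
$$

By (2), (3) and Doob's inequality, $\mathbb E\sup_t\|m(t)-m_0\|_{H^{-1}}^2\le C_{R,S}N^{-2}$. Also $|m_0-n|\le RN^{-1/4}$ on $I_N$. Applying (16) to $m(t)-m_0$ with $\varepsilon=N^{-1/2}$, we get

$$
\mathbb E\,\omega_N^2\le C_{R,S}N^{-1/2}. \tag{17}
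$$

Now test (2) against $-\mathbf e\,\phi_N'$. The drift of $Z_N$ is

$$
\int\mathbf e\cdot\Big[m_x(a\phi_N')'-(m\times m_x)(b\phi_N')'-\big(\delta|m_x|^2m+fm_x+g\,m\times m_x\big)\phi_N'\Big]dx.
$$

Its noise coefficients are $-\int\sigma_k\,\mathbf e\cdot G(m)\,\phi_N'\,dx$. By (15) and the Lipschitz bounds on the coefficients:

- $(a\phi_N')'=-N^2a(y)\phi_N+O(N^{3/2})$ in $L^2$, and likewise for $b$;
- $\sigma\phi_N'=-iN\sigma(y)\phi_N+O(N^{1/2})$ in $L^2(\mathbb R;\ell^2)$;
- $\|\mathbf e\cdot(m\times m_x)-i\,\mathbf e\cdot m_x\|_{L^2(I_N)}\le R\,\omega_N$;
- the terms containing $\delta,f,g$ contribute at most $C_RN^{5/4}$.

Consequently

$$
dZ_N=N^2\big[-(a(y)-ib(y))Z_N+\epsilon_0\big]dt+N\sum_{k\ge1}\big[-(\gamma+i)\sigma_k(y)Z_N+\epsilon_k\big]dW_k,
$$

with adapted errors satisfying $\sum_{k\ge0}|\epsilon_k|^2\le C_R(\omega_N^2+N^{-1})$.

Since $a-ib+\frac12(\gamma+i)^2Q=\alpha-i$, the solution of this equation without the errors is

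$$
Z_N^0(t)=Z_N(0)\exp\Big(-(\alpha-i)N^2t-(\gamma+i)N\sum_k\sigma_k(y)W_k(t)\Big).
$$

Its modulus at $t=s/N^2$ is $z_N(m_0)\Xi_N(s)$.

In the time $s=N^2t$, the equation for $Z_N-Z_N^0$ has coefficients independent of $N$. Let $H(s)$ be the expected supremum of $|Z_N-Z_N^0|^2$ over $t\le s/N^2$, $t<\zeta_R$. This is finite. Doob's inequality and (17) give

$$
H(s)\le C_S\int_0^sH(s')\,ds'+C_{R,S}N^{-1/2}.
$$

Gronwall's lemma completes the proof. ∎

### 4.2. Inserting many packets

**Lemma 6.** Let $m_*\in\mathcal M$, $\eta>0$, $J\in\mathbb N$ and $\lambda=\eta/(2\sqrt J)$. For all large $N$, the open set

$$
U_N=\{m_0\in\mathcal M:\ d(m_0,m_*)<2\eta,\ \ z_{N^j}(m_0)>\lambda\ \text{ for }1\le j\le J\}
$$

is nonempty.

*Proof.* Use a frame at $n=m_*(y)$ and set

$$
w=\frac{\eta}{\sqrt J}\sum_{j=1}^J\frac{\overline{\phi_{N^j}}}{iN^j},\qquad u=(\operatorname{Re}w)e_1+(\operatorname{Im}w)e_2,\qquad m^N=\frac{m_*+u}{|m_*+u|}.
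$$

As $N\to\infty$, we have $\|w\|_\infty\to0$ and $w'=\eta J^{-1/2}\sum_j\overline{\phi_{N^j}}+o(1)$ in $L^2$. For $j<k$,

$$
\Big|\int\phi_{N^j}\overline{\phi_{N^k}}\Big|\le\|\phi_{N^j}\|_\infty\|\phi_{N^k}\|_1\le CN^{-1/4}.
$$

Since $\mathbf e\cdot u=w$, it follows that $\|u'\|\to\eta$ and $\int\mathbf e\cdot u'\,\phi_{N^j}\to2\lambda$.

We have $m^N=m_*$ outside $I_N$, and $m^N(y)=n$ because $\chi(0)=0$. On $I_N$, $m_*+u\to n$ uniformly and $\|m_*'\|_{L^2(I_N)}\to0$. The derivative of $z\mapsto z/|z|$ at $n$ is the identity on $n^\perp$. Hence $\|(m^N)'-u'\|_{L^2(I_N)}\to0$.

Therefore $d(m^N,m_*)\to\eta$ and $z_{N^j}(m^N)\to2\lambda$ for each $j$. ∎

### 4.3. Proof of Theorem 2

The Brownian motions $B^{N},B^{N^2},\dots,B^{N^J}$ are jointly Gaussian. Their cross-covariances on $[0,S]$ are at most $S/N$. Thus, as $N\to\infty$,

$$
(\Xi_{N^j})_{j\le J}\ \Longrightarrow\ (\Xi^{(j)})_{j\le J}\quad\text{in }C([0,S])^J, \tag{18}
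$$

where the $\Xi^{(j)}$ are independent copies of $\Xi(s)=\exp(-\alpha s+\sqrt{\beta_y}B(s))$. The law on the left does not depend on the solution or the basis. We use the standard formulas

$$
\mathbb P\Big(\sup_{s\ge0}\Xi(s)>z\Big)=z^{-2\alpha/\beta_y}\quad(z\ge1),\qquad \mathbb E\,\Xi(s)^2=e^{2(\beta_y-\alpha)s}. \tag{19}
$$

In each of the three cases we define sets $\mathcal N_R$, $R\in\mathbb N$, whose union contains every datum for which the conclusion fails. Given $R$, $m_*$ and $\eta$, we choose $y,J,S$ so that $U_N\cap\mathcal N_R=\emptyset$ for large $N$. By Lemma 6, each $\mathcal N_R$ is then nowhere dense, and Baire's theorem gives the result.

We always take $N^2>RS$. If $m_0\in U_N$, then on $\{\zeta_R>1/R\}$ we have

$$
\lambda\,\Xi_{N^j}(s)\le|Z_{N^j}(sN^{-2j})|+\Delta\qquad(s\le S,\ j\le J), \tag{20}
$$

where $\Delta=\max_j\Delta_{N^j}$. By Lemma 5, $\mathbb E\Delta^2\le JC_{R,S}N^{-1/2}$, uniformly over all solutions.

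**(a) The case $\beta>\alpha$.** Let $\mathcal N_R$ be the set of data admitting a finite-energy solution with $\mathbb P(\zeta_R>1/R)\ge1/R$. The events $\{\zeta_R>1/R\}$ increase to $\{\zeta>0\}$, so these sets cover the exceptional data.

Choose $y$ with $\beta_y>\alpha$. By (19), for large $J$,

$$
\mathbb P\Big(\lambda\max_{j\le J}\sup_{s\ge0}\Xi^{(j)}(s)\le R+1\Big)=\big(1-cJ^{-\alpha/\beta_y}\big)^J,\qquad c=\Big(\frac{\eta}{2(R+1)}\Big)^{2\alpha/\beta_y}.
$$

This tends to zero because $\alpha/\beta_y<1$. Choose $J$, and then $S$, so that

$$
\mathbb P\Big(\lambda\max_{j\le J}\sup_{s\le S}\Xi^{(j)}(s)\le R+1\Big)<\frac1{2R}.
$$

By (20) and $|Z_{N^j}|\le\|m_x\|$, any solution with datum in $U_N$ satisfies

$$
\mathbb P(\zeta_R>1/R)\le\mathbb P\Big(\lambda\max_{j\le J}\sup_{s\le S}\Xi_{N^j}(s)\le R+1\Big)+\mathbb P(\Delta>1).
$$

By (18) and the portmanteau theorem for closed sets, the right side is less than $1/R$ for large $N$, uniformly over solutions. So $U_N\cap\mathcal N_R=\emptyset$.

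**(b) The case $\beta=\alpha$.** Let $\mathcal N_R$ be the set of data admitting a regular solution with $\mathbb P(\Omega_R)\ge1/R$, where

$$
\Omega_R=\Big\{\zeta_R>1/R,\ \int_0^{1/R}\|m_{xx}\|^2dt\le R\Big\}.
$$

For a regular solution these events again increase to $\{\zeta>0\}$.

Choose $S$ large, and then $y$ with $\beta_y$ close to $\alpha$, so that

$$
\frac{\eta^2}{4}\int_1^Se^{2(\beta_y-\alpha)s}\,ds>2R+1.
$$

Recall that $\lambda^2=\eta^2/(4J)$. By (19) and the law of large numbers, we can choose $J$ with

$$
\mathbb P\Big(\lambda^2\sum_{j\le J}\int_1^S\Xi^{(j)}(s)^2ds\le2R+1\Big)<\frac1{2R}. \tag{21}
$$

Integration by parts and (15) give $|Z_N|\le N^{-1}\|m_{xx}\|+CN^{-1/2}\|m_x\|$. Insert this bound, at frequency $N^j$, into (20). Then square, integrate over $s\in[1,S]$ and sum over $j$. The time intervals $[N^{-2j},SN^{-2j}]$ are disjoint subsets of $[0,1/R]$. Hence on $\Omega_R$,

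$$
\lambda^2\sum_{j\le J}\int_1^S\Xi_{N^j}(s)^2ds\le2R+2JS\big(\Delta+CRN^{-1/2}\big)^2.
$$

The last term tends to zero in probability, uniformly over solutions. By (18) and (21), $\mathbb P(\Omega_R)<1/R$ for large $N$ and every regular solution with datum in $U_N$.

**(c) The case $0<\beta<\alpha$.** Put $p=2\alpha/\beta>2$. For the global solution, let $X=\sup_{t\le1/R}\|m_x\|$. Let $\mathcal N_R=\{m_0:\|X\|_{L^p(\Omega)}\le R\}$, and take $J=1$.

If $\beta_y$ is replaced by $\beta$, then (19) shows that $\sup_s\Xi\notin L^p(\Omega)$. Choose $K,S\ge1$ by monotone convergence, and then $y$ by dominated convergence, so that

$$
\Big\|K\wedge\lambda\sup_{s\le S}\Xi(s)\Big\|_{L^p(\Omega)}>R+1.
$$

Apply Lemma 5 with $K$ in place of $R$. For $m_0\in U_N$ we have

$$
K\wedge\lambda\sup_{s\le S}\Xi_N(s)\le X+(K\wedge\Delta_N).
$$

This is trivial if $X>K$. If $X\le K$, it holds because $\zeta_K\ge1/R>S/N^2$.

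Moreover, $\mathbb E(K\wedge\Delta_N)^p\le K^{p-2}C_{K,S}N^{-1/2}$. Hence $\|X\|_{L^p(\Omega)}>R$ for large $N$ and all $m_0\in U_N$. This completes the proof of Theorem 2. ∎

## 5. Proof of Proposition 3

Let $m^n$ be the solution given by Theorem 1 with damping $\alpha+1/n$. In its equation, $a$ and $\delta$ are increased by $1/n$ and the other coefficients are unchanged.

*Uniform bounds.* The hypothesis gives $|Q'|+|f|+|g|\le C\sqrt\delta$. So (10) with $\psi=1$ yields $|\mathcal R|\le\int\delta|\tau|^2+CE$, uniformly in $n$. By (8), the process $e^{-Ct}\big(E+\int_0^t\!\int\delta|\tau|^2\big)$ is a nonnegative local supermartingale. Thus, for each $T$, the random variables

$$
L_T^n=\sup_{t\le T}\|m^n_x\|^2+\int_0^T\!\!\int\delta|\tau^n|^2\,dx\,dt
$$

are tight.

By (3), BDG and Kolmogorov's criterion, applied up to $\zeta_R$, the norms of $m^n-m_0$ in $C^{1/3}([0,T];H^{-1})$ are tight. By (16) and the Arzelà–Ascoli theorem, the laws of $m^n$ are tight in $C(\mathbb R_+\times\mathbb R;\mathbb S^2)$, with the topology of locally uniform convergence.

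*Passage to the limit.* Regard $W=(W_k)$ as a continuous process in $U_0=\{w:\sum k^{-2}w_k^2<\infty\}$. Apply Skorokhod's theorem to $(m^n,W,(L_T^n)_{T\in\mathbb N})$. Along a subsequence and on a new probability space, we obtain solutions $(m^n,W^n)$ converging almost surely to some $(m,W)$, with $\sup_nL_T^n<\infty$ almost surely.

Independence of future increments from the past is preserved in the limit. So the $W_k$ are independent Brownian motions for the augmented filtration generated by $(m,W)$.

For every $t$ we have $m^n_x(t)\rightharpoonup m_x(t)$ and $m^n\times m^n_x(t)\rightharpoonup m\times m_x(t)$ in $L^2$. In particular, $\|m_x\|$ is locally bounded. After testing against $\varphi\in C_c^\infty$, these convergences identify the limit of every drift term except $(\delta+1/n)|m_x^n|^2m^n$.

For that term, apply (7) with $\psi$ compactly supported in $\{\delta>0\}$. It shows that $m^n_{xx}$ is bounded in $L^2((0,T)\times I)$ for every compact interval $I\subset\{\delta>0\}$. By interpolation, $m^n_x\to m_x$ strongly in that space. On $\{\delta<\varepsilon\}$, the term has $L^1$ norm at most $(\varepsilon+1/n)TL_T^n$. It therefore converges to $\delta|m_x|^2m$ in $L^1_{\rm loc}$.

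The map $z\mapsto(\int\sigma_kz\cdot\varphi)_k$ is Hilbert–Schmidt from $L^2$ to $\ell^2$, hence compact. So the tested noise coefficients converge almost surely in $L^2(0,T;\ell^2)$. We now use [DGT, Lemma 2.1]: if $W^n\to W$ in $C([0,T];U_0)$ and predictable integrands converge in $L^2(0,T;\ell^2)$, both in probability, then the stochastic integrals converge in $L^2(0,T)$ in probability.

Thus $m$ satisfies (2) against every $\varphi$. By (3), it satisfies (2) in $H^{-1}$. Finally, $m-m_0$ is continuous in $H^{-1}$ and locally bounded in $H^1$, so it is continuous in $L^2$. ∎
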